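\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}

\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\Bs{\dot B^{-\sigma}_{\infty,\infty}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Prodi--Serrin uniqueness with only bounded density]
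{A Prodi--Serrin uniqueness theorem for the inhomogeneous Navier--Stokes equations with only bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite energy solution of the three-dimensional inhomogeneous incompressible Navier--Stokes equations is unique, among all weak solutions that satisfy the energy inequality, as soon as its velocity belongs to $L_q(0,T;L_p(\R^3))$ with $2/q+3/p<1$. The density is any measurable function lying between two positive constants, and the initial velocity is in $L_2$. Nothing is assumed on the acceleration, on the pressure or on the Lipschitz norm of the velocity. Under the strong energy inequality, a subcritical bound in a Besov space of negative index is enough.

We also show that, unlike for constant density, the finiteness of the energy is indispensable. For every $p>3$ there is a smooth positive density for which a fluid at rest may start moving without any force, with a Lipschitz velocity in $\cC([0,T];L_p(\R^3))$.

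The uniqueness proof rests on $L_2$ estimates for the convective derivatives of all orders that are linear with respect to the energy norm, and on interpolation along particle trajectories.
\end{abstract}

\maketitle

\section*{Introduction}

The motion of an incompressible viscous fluid with variable density filling the space $\R^3$ is governed by the system
\begin{equation}\tag{INS}
\left\{\begin{aligned}
&\rho_t+\dive(\rho u)=0,\\
&(\rho u)_t+\dive(\rho u\otimes u)-\Delta u+\nabla P=0,\\
&\dive u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$, and the viscosity has been set to $1$. At the formal level, the density is constant along trajectories and, for $0\le s\le t$,
\begin{equation}\label{eq:energy}
\frac12\|(\sqrt\rho\,u)(t)\|_{L_2}^2+\int_s^t\|\nabla u\|_{L_2}^2\,d\tau=\frac12\|(\sqrt\rho\,u)(s)\|_{L_2}^2 .
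\end{equation}
These two facts lead to global weak solutions of finite energy, as shown by A.~Kazhikhov \cite{Ka}, J.~Simon \cite{Si} and P.-L.~Lions \cite{PL}. One cannot expect all of them to be unique: see the recent constructions \cite{HWY,HQSZ} for constant density.

\medbreak
For constant density, the basic uniqueness criterion is due to G.~Prodi \cite{Pr} and J.~Serrin \cite{Se}. A finite energy solution such that
\begin{equation}\label{eq:PS}
u\in L_q(0,T;L_p(\R^3))\with \frac2q+\frac3p\le1,\quad p>3,
\end{equation}
coincides with every weak solution that has the same data and satisfies the energy inequality. E.~Fabes, B.~Jones and N.~Rivi\`ere \cite{FJR} proved that \eqref{eq:PS} with $p<\infty$ is a uniqueness class even if the energy is infinite. Equality in \eqref{eq:PS} means that the norm is invariant under the scaling
\begin{equation}\label{eq:scaling}
(\rho,u,P)(t,x)\longmapsto(\rho,\lambda u,\lambda^2P)(\lambda^2t,\lambda x),
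\end{equation}
which also preserves (INS).

\medbreak
For variable density, H.~Kim \cite{Kim} showed that \eqref{eq:PS} prevents the blow-up of strong solutions. Uniqueness is a different matter, since it depends on the behavior of the solution near $t=0$. If $w$ and $\delta\!\rho$ are the differences of the velocities and of the densities of two solutions, then the energy balance for $w$ contains the terms
\begin{equation}\label{eq:bad}
\int_{\R^3}\wt\rho\,(w\cdot\nabla u)\cdot w\,dx\andf \int_{\R^3}\delta\!\rho\;(u_t+u\cdot\nabla u)\cdot w\,dx .
\end{equation}
In the first one, the density $\wt\rho$ of the second solution forbids the integration by parts of Prodi and Serrin. The second one involves the acceleration of the fluid, and has no counterpart for constant density.

\medbreak
Accordingly, the known uniqueness criteria for discontinuous densities bear on derivatives of the velocity. The Lagrangian method of R.~Danchin and P.B.~Mucha \cite{DM} needs both solutions to be Lipschitz. It was used by M.~Paicu, P.~Zhang and Z.~Zhang \cite{PZZ} for $u_0\in H^1$, and in \cite{CZZ} for $u_0\in H^s$ with $s>1/2$. R.~Danchin and S.~Wang \cite{DW} estimated $\delta\!\rho$ in $\dot H^{-1}$. They obtained uniqueness if one of the solutions satisfies, with $\dot u:=u_t+u\cdot\nabla u$,
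\begin{equation}\label{eq:DW}
\nabla u\in L_1(0,T;L_\infty),\qquad t\dot u\in L_2(0,T;L_\infty)\andf t\nabla\dot u\in L_2(0,T;L_3).
\end{equation}
This covers the critical solutions of P.~Zhang \cite{Zh}. They left open whether the first condition in \eqref{eq:DW} is enough by itself. T.~Hao, F.~Shao, D.~Wei and Z.~Zhang \cite{HSWZ} then replaced \eqref{eq:DW} with
$$t^{1/2}\nabla u\in L_2(0,T;L_\infty),\qquad \nabla u\in L_4(0,T;L_2)\andf t^{3/4}\nabla\dot u\in L_2(0,T;L_2),$$
which corresponds to data in $\dot H^{1/2}$.

Comparison with an arbitrary weak solution was carried out by P.~Germain \cite{Ge} for rather smooth solutions, and by T.~Crin-Barat, S.~\v Skondri\'c and A.~Violini \cite{CSV} for $u_0\in H^s$ with $s>1/2$. Rougher velocities have been reached under restrictions on the density. In \cite{HSWZZ}, existence and weak-strong uniqueness are proved for small data in critical Besov spaces of negative index, provided $\rho_0$ is close to a constant. In \cite{HN}, solutions are constructed for $u_0\in L_2\cap VMO^{-1}$ and $\rho_0\in C^1$. To the best of our knowledge, for a general bounded density and $u_0\in L_2$, uniqueness has not been established even when the velocity is bounded on $(0,T)\times\R^3$.

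\medbreak
In this paper we prove the Prodi--Serrin uniqueness theorem for (INS) in the whole range $2/q+3/p<1$, \emph{for every density that is bounded and bounded away from zero}. All the conditions on derivatives are thus replaced with one condition on the size of $u$. We also prove that the theorem of Fabes, Jones and Rivi\`ere is false for (INS), even for smooth positive densities. This explains the main difficulty: for large variations of the density, the $L_p$ bound alone does not determine the solution, and it has to be combined with the supercritical information provided by the energy.

\section{Notation, results and strategy}\label{s:results}

We fix $0<T<\infty$ and $0<\rho_*\le\rho^*<\infty$, and consider data such that
\begin{equation}\label{eq:data}
\rho_*\le\rho_0\le\rho^*,\qquad u_0\in L_2(\R^3)\andf\dive u_0=0 .
\end{equation}
Constants denoted by $C$ may depend on $\rho_*$, $\rho^*$ and on the exponents and orders of differentiation at hand. We write $\PP$ and $\QQ:={\rm Id}-\PP$ for the Helmholtz projectors on divergence free and on potential vector fields. The convective derivative is
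$$Dg:=g_t+\dive(gu)=g_t+u\cdot\nabla g,\andf\dot u:=Du .$$
For $\sigma>0$, we use the Besov norm
$$\|g\|_{\Bs}:=\sup_{s>0}\,s^{\sigma/2}\|e^{s\Delta}g\|_{L_\infty}.$$
Recall that $L_p(\R^3)\hookrightarrow\dot B^{-3/p}_{\infty,\infty}(\R^3)$ for $p<\infty$.

\begin{definition}\label{def:sol}
A \emph{distributional solution} of (INS) on $[0,T)$ is a pair $(\rho,u)$ with $\rho_*\le\rho\le\rho^*$, $u\in L_{2,loc}([0,T)\times\R^3)$ and $\dive u=0$, such that
\begin{align}
\int_0^T\!\!\!\int_{\R^3}\rho\,(\varphi_t+u\cdot\nabla\varphi)\,dx\,dt&=-\int_{\R^3}\rho_0\,\varphi(0)\,dx,\label{eq:mass}\\
\int_0^T\!\!\!\int_{\R^3}u\cdot\bigl(\rho(\phi_t+u\cdot\nabla\phi)+\Delta\phi\bigr)\,dx\,dt&=-\int_{\R^3}\rho_0u_0\cdot\phi(0)\,dx\label{eq:mom}
\end{align}
for all $\varphi$ and all divergence free $\phi$ in $\cC_c^\infty([0,T)\times\R^3)$.

It is a \emph{Lions solution} if, in addition, $u\in L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$ and \eqref{eq:energy} holds with $\le$ for $s=0$ and almost every $t$. If this inequality also holds for almost every $s$ and almost every $t>s$, we speak of the \emph{strong energy inequality}.

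A solution is \emph{regular} on an interval $J$ if $D^ku\in L_{\infty,loc}(J;W^2_r(\R^3))$ for all integers $k\ge0$ and all $2\le r<\infty$.
\end{definition}

We always take the weakly~$*$ continuous representative of $t\mapsto\rho(t)$. For velocities in the energy space, any bounded solution of \eqref{eq:mass} satisfies $\rho_*\le\rho\le\rho^*$ by \cite{DL}, so this requirement is no restriction for Lions solutions. Note that the density of a regular solution may be merely measurable.

\medbreak
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\rho,u)$ be a Lions solution on $[0,T)$ with data satisfying \eqref{eq:data}. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $u\in L_q(0,T;L_p(\R^3))$ for some $p,q\in[1,\infty]$ with $2/q+3/p<1$;
\item[(b)] $u\in L_q(0,T;\Bs(\R^3))$ for some $\sigma>0$ and $q\in[1,\infty]$ with $2/q+\sigma<1$, and the strong energy inequality is satisfied.
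\end{itemize}
Then $(\rho,u)$ is the only Lions solution on $[0,T)$ with these data. It is regular on $(0,T)$, and there exist $\eps>0$ and $K$ such that, for $0<t<T$,
\begin{equation}\label{eq:bounds}
t^{\frac12}\|u(t)\|_{L_\infty}+t\|\nabla u(t)\|_{L_\infty}+t^{\frac32}\|\dot u(t)\|_{L_\infty}+t^2\|\nabla\dot u(t)\|_{L_\infty}\le Kt^\eps .
\end{equation}
Furthermore, every Lions solution $(\wt\rho,\wt u)$ with data $(\rho_0,\wt u_0)$ satisfies
\begin{equation}\label{eq:stab}
\|\wt u-u\|_{L_\infty(0,T;L_2)}+\|\nabla(\wt u-u)\|_{L_2(0,T;L_2)}\le K'\|\wt u_0-u_0\|_{L_2}.
\end{equation}
The number $\eps$ depends only on the exponents. The constants $K$ and $K'$ depend only on the exponents, on $T$, $\rho_*$, $\rho^*$, $\|u_0\|_{L_2}$, and on the norm of $u$ in {\rm(a)} or {\rm(b)}.
\end{theorem}

In case (a), one need not know beforehand that $u$ has a gradient, or that the mass equation holds in the renormalized sense. This is a consequence of the next statement, which includes the critical exponents.

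\begin{theorem}\label{thm:veryweak}
Let $(\rho,u)$ be a distributional solution on $[0,T)$ with data satisfying \eqref{eq:data}. If $u$ belongs to $L_2((0,T)\times\R^3)$ and satisfies \eqref{eq:PS}, then
$$u\in\cC([0,T];L_2)\cap L_2(0,T;H^1),$$
and \eqref{eq:energy} holds for all $0\le s\le t\le T$.
\end{theorem}

Since $\|u\|_{L_\infty}\le C\|u\|_{L_2}^{2/5}\|\nabla u\|_{L_\infty}^{3/5}$, Theorem \ref{thm:main} with $p=\infty$ gives a partial answer to the question of \cite{DW} recalled above.

\begin{corollary}\label{cor:lip}
A Lions solution such that $\nabla u\in L_q(0,T;L_\infty(\R^3))$ for some $q>6/5$ is the only Lions solution on $[0,T)$ with its data.
\end{corollary}

Our last result shows that the square integrability of $u$ cannot be dropped.

\begin{theorem}\label{thm:counter}
Let $3<p<\infty$. There exist $T>0$, a smooth function $\rho_0$ that is bounded away from zero and bounded together with all its derivatives, and a solution of {\rm(INS)} on $[0,T]$ with data $(\rho_0,0)$, such that
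$$u\in\cC([0,T];W^1_p\cap W^1_\infty),\quad \nabla u\in\cC([0,T];L_2),\quad u_t,\nabla^2u,\nabla P\in L_2(0,T;L_p\cap L_\infty),$$
and $u(t)\not\equiv0$ for all $t\in(0,T]$.
\end{theorem}

Of course, $(\rho_0,0)$ is a second solution. The energy of the first one comes from spatial infinity, where its velocity decays like $|x|^{\nu-1}$ and its pressure grows like $|x|^\nu$, for a small $\nu>0$.

\begin{remark}
We fall short of the full Prodi--Serrin range, as uniqueness in the borderline case $2/q+3/p=1$ is not proved here. Our argument loses an arbitrarily small power of $t$, which the strict inequality absorbs. We do not treat vacuum either, nor the range $1\le q\le6/5$ in Corollary \ref{cor:lip}.
\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. Once \eqref{eq:bounds} is known, the terms \eqref{eq:bad} can be handled by the $\dot H^{-1}$ duality argument of \cite{DW}, in the relative energy form of \cite{CSV}. The work lies in deriving \eqref{eq:bounds}.

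Rescale a time interval of length $\tau\ll1$ to unit size. The subcritical norm of $u$ becomes a small number $\delta\approx\tau^\eta$ with $\eta>0$, whereas its $L_2$ norm becomes a large number $E\approx\tau^{-1/4}$. Interpolating between the two is useful only if one controls very many derivatives in $L_2$. A discontinuous density limits the smoothness of $u$ with respect to $x$ and to $t$. However $D\rho=0$, so nothing prevents $u$ from being smooth along trajectories.

The key point is Proposition \ref{prop:tame}. Under a bootstrap assumption on $u$, $Du$ and $D^2u$ only, it bounds $D^ku$ by $C_kE$ for every $k$, \emph{with the first power of $E$}. Interpolation along trajectories then bounds $u$, $Du$ and $D^2u$ by $\delta^\alpha E^\beta$, where $\alpha\ge1/4$ and $\beta$ is as small as we wish. This closes the bootstrap.

The use of convective derivatives for discontinuous densities goes back to D.~Hoff \cite{Ho}. The smoothness of trajectories in flows of limited spatial regularity is a classical theme for the Euler equations \cite{Ch,CVW}. Theorem \ref{thm:veryweak} follows from a duality argument in the spirit of G.P.~Galdi \cite{Ga}. Theorem \ref{thm:counter} relies on an elliptic example of the kind introduced by N.~Meyers \cite{Me}.

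\medbreak
The a priori estimates are established in Section \ref{s:apriori}. In Section \ref{s:existence} we use them to construct regular solutions for $H^1$ velocities. Theorems \ref{thm:main} and \ref{thm:veryweak} are proved in Section \ref{s:uniqueness}, and Theorem \ref{thm:counter} in Section \ref{s:counter}. The Appendix contains two interpolation inequalities and a result on a linear Stokes type system.

\section{A priori estimates}\label{s:apriori}

Throughout this section, $(\rho,u)$ is a regular solution. As $u$ is Lipschitz with respect to $x$, it has a measure preserving bi-Lipschitz flow $X$, and
\begin{equation}\label{eq:flow}
\pa_t\bigl(g(t,X(t,y))\bigr)=(Dg)(t,X(t,y))
\end{equation}
whenever $g$ and $Dg$ are locally integrable. In particular $D$ obeys the Leibniz rule. The equations read
\begin{equation}\label{eq:strong}
D\rho=0\andf\rho\,Du=\Delta u-\nabla P .
\end{equation}
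We set
$$u_k:=D^ku,\qquad V:=(u,\nabla u)\andf W:=(\nabla^2u,\nabla P).$$

To keep track of commutators, we denote by $\cR_n$ the set of linear combinations, with coefficients independent of the solution, of products
\begin{equation}\label{eq:product}
D^{k_1}g_1\cdots D^{k_\ell}g_\ell\with\ell\ge1\andf k_1+\dots+k_\ell\le n,
\end{equation}
where $g_1$ is a component of $V$ or of $W$, and $g_2,\dots,g_\ell$ are components of $V$. If $g_1$ is also required to be a component of $V$, we write $\cR_n^0$. We agree that $\cR_{-1}=\cR^0_{-1}=\{0\}$, and we apply this notation to vectors and tensors componentwise. Clearly $D$ maps $\cR_n$ to $\cR_{n+1}$, and $\cR^0_n$ to $\cR^0_{n+1}$.

\begin{proposition}\label{prop:algebra}
For all $k\ge0$ and $2\le r<\infty$, the functions $D^kV$ and $D^kW$ are locally bounded in time with values in $W^1_r$ and $L_r$, respectively. Moreover:
\begin{itemize}
\item[(i)] $\nabla u_k-D^k\nabla u\in\cR^0_{k-1}$, while $\nabla D^kV-D^k\nabla V$ and $\nabla^2u_k-D^k\nabla^2u$ are in $\cR_{k-1}$;
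\item[(ii)] there exists $r_k\in\cR^0_{k-1}$ such that $\dive(u_k-r_k)=0$;
\item[(iii)] there exist $f_k\in\cR_{k-1}$ and a curl free field $G_k\in D^k\nabla P+\cR_{k-1}$ such that
\begin{equation}\label{eq:uk}
\rho\,u_{k+1}-\Delta u_k+G_k=f_k .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For $g$ with values in $W^1_r$, we have $\pa_iDg=D\pa_ig+\pa_iu\cdot\nabla g$ in the sense of distributions. Hence $S_k:=\nabla D^kg-D^k\nabla g$ satisfies
$$S_0=0\andf (S_{k+1})_i=D(S_k)_i+\pa_iu\cdot\bigl(D^k\nabla g+S_k\bigr).$$
So $S_k$ is a combination of products of one factor $D^{j}\nabla g$ and of factors $D^{j}\nabla u$, the total number of $D$'s being at most $k-1$. Taking $g=u$, then $g=\nabla u$, gives the first two assertions of (i). They imply that $\nabla$ maps $\cR^0_n$ to $\cR_n$, whence the third one.

Read inductively, the same identities express $D^k\nabla u$ and $D^k\nabla^2u$ in terms of $u_0,\dots,u_k$. Together with $D^k\nabla P=D^k\Delta u-\rho u_{k+1}$, which follows from \eqref{eq:strong}, this gives the stated integrability and justifies the computations.

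If $z$ is divergence free, then so is $Dz-z\cdot\nabla u$. Hence (ii) holds with
$$r_0:=0\andf r_{k+1}:=Dr_k+(u_k-r_k)\cdot\nabla u .$$
If $G$ is curl free, then so is the field with components $DG_i+\pa_iu\cdot G$, since it is equal to $G_t+\nabla(u\cdot G)$. Starting from $G_0:=\nabla P$, this operation defines curl free fields $G_k\in D^k\nabla P+\cR_{k-1}$. Applying $D^k$ to \eqref{eq:strong} and using (i) yields \eqref{eq:uk}.
\end{proof}

As $\dive u=0$, item (i) shows that $\nabla\dive u_k\in\cR_{k-1}$. Applying $\QQ$ to \eqref{eq:uk} gives
$$G_k=\QQ(f_k-\rho u_{k+1})+\nabla\dive u_k,$$
and \eqref{eq:uk} then determines $\Delta u_k$. So, by the Calder\'on--Zygmund theorem, there is a finite family $R_k$ of elements of $\cR_{k-1}$ such that, for $2\le r<\infty$,
\begin{equation}\label{eq:stokes}
\|\nabla^2u_k\|_{L_r}+\|D^kW\|_{L_r}\le C\bigl(\|u_{k+1}\|_{L_r}+\|R_k\|_{L_r}\bigr).
\end{equation}

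\begin{proposition}\label{prop:elliptic}
Let $3<m<\infty$ and $k\ge0$. At a given time, set $N:=\max_{j\le k+1}\|u_j\|_{L_m}$. Then, for some integer $n_k$,
$$\|u_k\|_{W^2_m}+\|D^k(V,W)\|_{L_m}+\|D^kV\|_{L_\infty}\le CN(1+N)^{n_k}.$$
\end{proposition}

\begin{proof}
Assume that the result holds at all orders less than $k$. Then the elements of $\cR_{k-1}$ satisfy a bound of the desired form in $L_m$, and those of $\cR^0_{k-1}$ do so in $L_\infty$ as well. Inequality \eqref{eq:stokes} gives the bound for $u_k$ in $W^2_m$ and for $D^kW$ in $L_m$. As $W^2_m\hookrightarrow W^1_\infty$, the bounds for $D^kV$ follow from Proposition \ref{prop:algebra}\,(i).
\end{proof}

We now come to the central estimate. The quantity $E$ below is not assumed to be small, and the constants do not depend on it.

\begin{proposition}\label{prop:tame}
Let $3<m<\infty$. Assume that $(\rho,u)$ is regular on $[-1,0]$ and that
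\begin{equation}\label{eq:boot}
\|u_j(t)\|_{L_m}\le1\quad\hbox{for all }\ t\in[-1,0]\ \hbox{ and }\ j=0,1,2 .
\end{equation}
Then, for every $k\ge0$, there is a constant $C_k$ depending only on $k,m,\rho_*,\rho^*$ such that
$$\|u_k\|_{L_2(-\frac12,0;H^2)}\le C_kE\with E:=\|u\|_{L_2((-1,0)\times\R^3)}.$$
\end{proposition}

\begin{proof}
For $a\in[1/2,1]$, let $I_a:=(-a,0)$ and let $\|\cdot\|_a$ be the norm of $L_2(I_a\times\R^3)$. We set
$$A_n(a):=\sum_{j=0}^n\|D^jV\|_a,\qquad B_n(a):=A_n(a)+\sum_{j=0}^n\|D^jW\|_a\andf B_{-1}(a):=\|u\|_a .$$
These quantities are finite, and nondecreasing with respect to $a$ and $n$.

By \eqref{eq:boot} and Proposition \ref{prop:elliptic} with $k=0,1$, we have
\begin{equation}\label{eq:low}
\|V\|_{L_\infty}+\|W\|_{L_m}+\|DW\|_{L_m}\le C\quad\hbox{on }\ [-1,0].
\end{equation}
Define $W^*(y):=\|W(\cdot,X(\cdot,y))\|_{L_\infty(-1,0)}$. Owing to \eqref{eq:flow},
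$$W^*(y)\le\int_{-1}^0\bigl(|W|+|DW|\bigr)(t,X(t,y))\,dt .$$
Since $X$ preserves the measure, we get $\|W^*\|_{L_m}\le C$.

\smallbreak\noindent\emph{Step 1: the commutators.} We claim that, for all $n\ge0$ and $a\in[1/2,1]$,
\begin{equation}\label{eq:rem}
\|R\|_a\le CA_n(a)\ \hbox{ if }\ R\in\cR^0_n,\andf\|R\|_a\le CB_n(a)\ \hbox{ if }\ R\in\cR_n .
\end{equation}
Let $\cV_n(y)$ and $\cW_n(y)$ be the $H^n(I_a)$ norms of $t\mapsto V(t,X(t,y))$ and $t\mapsto W(t,X(t,y))$. By \eqref{eq:flow}, we have $\|\cV_n\|_{L_2}\le CA_n(a)$ and $\|\cW_n\|_{L_2}\le CB_n(a)$.

Let $R$ be a product of the form \eqref{eq:product}. For almost every fixed $y$, we apply the one-dimensional inequality of Proposition \ref{prop:moser} along the trajectory of $y$. Since $V$ is bounded, we find that
$$\|R(\cdot,X(\cdot,y))\|_{L_2(I_a)}\le
\begin{cases}C\,\cV_n(y)&\hbox{if $g_1$ is a component of $V$},\\
C\bigl(\cW_n(y)+W^*(y)\,\cV_n(y)\bigr)&\hbox{if $g_1$ is a component of $W$}.\end{cases}$$
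Taking the $L_2$ norm with respect to $y$ proves the first part of \eqref{eq:rem}. For the second one, define $r\in(2,6)$ by $1/r=1/2-1/m$. The H\"older, Minkowski and Sobolev inequalities give
$$\|W^*\cV_n\|_{L_2}\le C\|\cV_n\|_{L_r}\le C\sum_{j=0}^n\|D^jV\|_{L_2(I_a;L_r)}\le C\sum_{j=0}^n\bigl(\|D^jV\|_a+\|\nabla D^jV\|_a\bigr).$$
Now $\nabla D^jV-D^j\nabla V$ belongs to $\cR_{j-1}$, and the components of $\nabla V$ are components of $(V,W)$. So the claim follows by induction on $n$.

\smallbreak\noindent\emph{Step 2: an energy estimate.} Let $k\ge0$ and $1/2\le a<b\le1$. Set $z:=\PP u_k$, which is Lipschitz in time with values in $H^1$. By Proposition \ref{prop:algebra}\,(ii), we have $\QQ u_{k+1}=\QQ r_{k+1}$, and thus
$$u_{k+1}=z_t+h\with h:=\PP(u\cdot\nabla u_k)+\QQ r_{k+1}.$$
Since $\nabla u_k$, $u\cdot\nabla u_k$ and $r_{k+1}$ all belong to $\cR^0_k$, Step 1 ensures that
$$\|h\|_b+\|\nabla z\|_b\le CA_k(b)\andf\|f_k\|_b\le CB_{k-1}(b).$$
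Take the $L_2$ scalar product of \eqref{eq:uk} with $z_t$. The fields $G_k$ and $\Delta\QQ u_k$ are orthogonal to $z_t$, so that
$$\int_{\R^3}\rho|z_t|^2\,dx+\frac12\frac d{dt}\|\nabla z\|_{L_2}^2=\int_{\R^3}(f_k-\rho h)\cdot z_t\,dx .$$
We multiply by the continuous function of time that vanishes at $-b$, is affine on $[-b,-a]$ and is equal to $1$ on $I_a$. Integrating and using $\rho\ge\rho_*$, we get
$$\|z_t\|_a\le C\bigl(\|f_k\|_b+\|h\|_b+(b-a)^{-1/2}\|\nabla z\|_b\bigr).$$
Hence $u_{k+1}$ satisfies the same bound. Combining with \eqref{eq:stokes} for $r=2$ and with \eqref{eq:rem} gives
\begin{equation}\label{eq:Bk}
B_k(a)\le C\bigl(B_{k-1}(b)+(b-a)^{-1/2}A_k(b)\bigr).
\end{equation}

\smallbreak\noindent\emph{Step 3: conclusion.} We have $\|u_k\|_b\le CB_{k-1}(b)$. This is obvious if $k=0$, and follows from $\rho u_k=D^{k-1}(\Delta u-\nabla P)$ if $k\ge1$. As $\nabla^2u_k\in\cR_k$, we deduce that
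$$\|\nabla u_k\|_b^2\le\|u_k\|_b\|\Delta u_k\|_b\le CB_{k-1}(b)B_k(b).$$
In view of Proposition \ref{prop:algebra}\,(i) and of $B_{k-1}\le B_k$, this yields $A_k(b)^2\le CB_{k-1}(b)B_k(b)$. So \eqref{eq:Bk} becomes
$$B_k(a)^2\le\frac C{b-a}\,B_{k-1}(b)\,B_k(b).$$
Apply this to consecutive terms of the sequence $a_i:=b-2^{-i}(b-a)$. We obtain
$$B_k(a_i)\le\Bigl(\frac{C\,2^{i+1}}{b-a}\,B_{k-1}(b)\Bigr)^{1/2}B_k(a_{i+1})^{1/2}.$$
As $B_k(a_i)\le B_k(b)<\infty$ for all $i$, iterating leads to
$$B_k(a)\le\frac C{b-a}\,B_{k-1}(b).$$
Using $k+1$ nested intervals, we conclude that $B_k(1/2)\le C_kB_{-1}(1)=C_kE$. Since $u_k$, $\nabla u_k$ and $\nabla^2u_k$ belong to $\cR_k$, the proposition follows from \eqref{eq:rem}.
\end{proof}

\begin{corollary}\label{cor:improve}
Under the assumptions of Proposition \ref{prop:tame}, suppose that $m\ge10$ is an integer and let $0<\sigma<1$. There exist $\alpha\ge1/4$ and $0<\beta\le5/m$, depending only on $m$ and $\sigma$, such that
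$$\max_{j\le2}\|u_j(0)\|_{L_m}\le C\,\delta^\alpha E^\beta\with\delta:=\|u\|_{L_1(-1,0;\Bs)} .$$
\end{corollary}

\begin{proof}
By \eqref{eq:low}, we have for all $s>0$,
$$\|u\|_{L_\infty}\le\|e^{s\Delta}u\|_{L_\infty}+Cs^{1/2}\|\nabla u\|_{L_\infty}\le s^{-\sigma/2}\|u\|_{\Bs}+Cs^{1/2}.$$
Hence $\|u\|_{L_\infty}\le C\|u\|_{\Bs}^{1/(1+\sigma)}$. Interpolating with $L_2$ and using H\"older's inequality in time, we get
\begin{equation}\label{eq:small}
\|u\|_{L_1(-1,0;L_m)}\le C\,\delta^{\frac{1-2/m}{1+\sigma}}E^{\frac2m}.
\end{equation}
Consider the $L_m$-valued function $v(t):=u(t,X(t,\cdot))$ on $[-1/2,0]$. By \eqref{eq:flow}, we have $\|v^{(j)}(t)\|_{L_m}=\|u_j(t)\|_{L_m}$ for all $j$. As $H^2\hookrightarrow L_m$, Proposition \ref{prop:tame} bounds $v$ and $v^{(m)}$ by $CE$ in $L_1(-1/2,0;L_m)$. So Proposition \ref{prop:landau} with $k=m$ gives
$$\max_{j\le2}\|u_j(0)\|_{L_m}\le C\|u\|_{L_1(-1,0;L_m)}^{1-3/m}\,E^{3/m}.$$
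Together with \eqref{eq:small}, this is the desired inequality with
$$\alpha=\frac{(1-3/m)(1-2/m)}{1+\sigma}\ge\frac14\andf\beta=\frac3m+\Bigl(1-\frac3m\Bigr)\frac2m\le\frac5m\cdotp$$
\end{proof}

We can now remove the bootstrap assumption.

\begin{proposition}\label{prop:apriori}
Let $\sigma>0$ and $q\in[1,\infty]$ satisfy $\eta:=\frac12(1-\sigma-2/q)>0$. Let $(\rho,u)$ be regular on $(0,T)$, with
$$\|u\|_{L_\infty(0,T;L_2)}+\|u\|_{L_q(0,T;\Bs)}\le M .$$
Then \eqref{eq:bounds} holds with $\eps=\eta/8$ and $K$ depending only on $M,T,q,\sigma,\rho_*,\rho^*$. In addition, for all $t_0\in(0,T)$, $k\ge0$ and $2\le r<\infty$, the norm of $u_k$ in $L_\infty(t_0,T;W^2_r)$ is bounded in terms of the same quantities and of $t_0,k,r$.
\end{proposition}

\begin{proof}
Fix an integer $m\ge10/\eta$. Set $\gamma:=\frac12-\frac3{2m}$ and
$$\Lambda(t):=\max_{j\le2}\|u_j(t)\|_{L_m}^{1/(j+\gamma)}.$$
By \eqref{eq:flow}, the function $\Lambda$ is continuous on $(0,T)$. Given $0<\tau\le1$ and $t_1\in(\tau,T)$, we rescale the solution according to \eqref{eq:scaling}:
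$$\bar\rho(t,x):=\rho(t_1+\tau t,\sqrt\tau\,x)\andf\bar u(t,x):=\sqrt\tau\,u(t_1+\tau t,\sqrt\tau\,x).$$
We then have $\|\bar u_j(t)\|_{L_m}=\tau^{j+\gamma}\|u_j(t_1+\tau t)\|_{L_m}$, as well as
$$\|\bar u\|_{L_2((-1,0)\times\R^3)}\le M\tau^{-1/4}\andf\|\bar u\|_{L_1(-1,0;\Bs)}\le M\tau^\eta .$$
Condition \eqref{eq:boot} for $\bar u$ means that $\tau\Lambda\le1$ on $[t_1-\tau,t_1]$. Furthermore,
$$\alpha\eta-\frac\beta4\ge\frac\eta4-\frac5{4m}\ge\frac\eta8=\eps .$$
So Corollary \ref{cor:improve} provides a constant $C_M$ such that
\begin{equation}\label{eq:implication}
\tau\Lambda\le1\ \hbox{ on }\ [t_1-\tau,t_1]\quad\Longrightarrow\quad\max_{j\le2}\,\tau^{j+\gamma}\|u_j(t_1)\|_{L_m}\le C_M\tau^\eps .
\end{equation}
Choose $T_0\in(0,1]$ such that $C_MT_0^\eps\le4^{-3}$. As $j+\gamma\le3$, the conclusion of \eqref{eq:implication} implies that $\tau\Lambda(t_1)\le1/4$ whenever $\tau\le T_0$.

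Fix $s\in(0,T)$, and consider the continuous function
$$\Phi(t):=\min(t-s,T_0)\,\Lambda(t),\qquad s\le t<T,$$
which vanishes at $s$. Suppose that it reaches the value $1$ for the first time at $t_1$, and let $\tau:=\frac12\min(t_1-s,T_0)$. On $[t_1-\tau,t_1]$, we have $\min(t-s,T_0)\ge\tau$, whence $\tau\Lambda\le\Phi\le1$. Therefore $\Phi(t_1)=2\tau\Lambda(t_1)\le1/2$, a contradiction. Thus $\Phi<1$ and, letting $s$ go to $0$,
$$\min(t,T_0)\,\Lambda(t)\le1\quad\hbox{for all }\ t\in(0,T).$$

Consequently, \eqref{eq:implication} applies at every $t_1\in(0,T)$ with $\tau=\frac12\min(t_1,T_0)$. Proposition \ref{prop:elliptic} with $k=0,1$ then gives
$$\|\bar u(0)\|_{W^1_\infty}+\|\bar u_1(0)\|_{W^1_\infty}\le CC_M\tau^\eps .$$
Since $\frac12\min(1,T_0/T)\,t_1\le\tau\le t_1$, scaling back yields \eqref{eq:bounds}.

Finally, let $t_1\ge t_0$, so that $\tau$ is bounded from below. Proposition \ref{prop:tame} bounds every $\bar u_k$ in $L_2(-1/2,0;L_r)$ for $2\le r<\infty$. Using \eqref{eq:flow} and the bounds for $\bar u_k$ and $\bar u_{k+1}$, we control $\bar u_k(0)$ in $L_r$. Proposition \ref{prop:elliptic} then bounds every $D^kV$ in $L_\infty$ at time $t_1$. The estimates in $W^2_r$ follow from \eqref{eq:stokes}, by induction on $k$.
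\end{proof}

\section{Existence of regular solutions}\label{s:existence}

Local existence for $H^1$ velocities and bounded densities is known from \cite{PZZ}. We have to check that one obtains in this way solutions that are regular in our sense.

\begin{proposition}\label{prop:local}
Let $(\rho_0,u_0)$ satisfy \eqref{eq:data} and $\|\nabla u_0\|_{L_2}\le N$. There exist $T_1>0$, depending only on $N,\rho_*,\rho^*$, and a Lions solution on $[0,T_1)$ that is regular on $(0,T_1)$ and satisfies \eqref{eq:bounds} for some $K$ and $\eps>0$.
\end{proposition}

\begin{proof}
We use the following classical result (see \cite{Da,Kim,PZZ}). Suppose that $\rho_0-\rho_*$ is a nonnegative function of $\cC_c^\infty$ and that $u_0\in H^\infty$ is divergence free. Then (INS) has a maximal solution with $(\rho-\rho_*,u,\nabla P)\in\cC^\infty([0,T^*);H^\infty)$, and $T^*$ can be finite only if $\|\nabla u(t)\|_{L_2}$ is unbounded. Such a solution is obviously regular.

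By truncation and mollification, we approximate the data by data $(\rho_0^n,u_0^n)$ of this type. We arrange that $\rho_*\le\rho^n_0\le\rho^*$, $\|\nabla u_0^n\|_{L_2}\le N$, $\rho_0^n\to\rho_0$ almost everywhere and $u^n_0\to u_0$ in $H^1$. The corresponding solutions satisfy \eqref{eq:energy} and, by \eqref{eq:H1} with $p=6$,
$$\frac d{dt}\|\nabla u^n\|_{L_2}^2+c\,\|u^n_t\|_{L_2}^2\le C\|\nabla u^n\|_{L_2}^6 .$$
Hence they exist on a common interval $[0,T_1]$, with $T_1$ as in the statement. On this interval, $u^n$ is bounded in $L_\infty(H^1)$ and $u^n_t$ is bounded in $L_2(L_2)$. Since $H^1\hookrightarrow L_6\hookrightarrow\dot B^{-1/2}_{\infty,\infty}$, Proposition \ref{prop:apriori} applies with $q=\infty$ and $\sigma=1/2$, uniformly in $n$.

Along a subsequence, $u^n\to u$ in $\cC([0,T_1];L_{2,loc})$, and $\rho^n(t)\rightharpoonup\rho(t)$ weakly~$*$ for every $t$. This is enough to pass to the limit in \eqref{eq:mass} and \eqref{eq:mom}, and the energy inequality follows by lower semicontinuity. The strong convergence of $u^n$ also allows us to pass to the limit, inductively, in
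$$u^n_{k+1}=\pa_tu^n_k+\dive(u_k^n\otimes u^n).$$
Hence $u^n_k$ converges to $D^ku$ in the sense of distributions on $(0,T_1)\times\R^3$, and the bounds of Proposition \ref{prop:apriori} hold for the limit.
\end{proof}

\section{Uniqueness and energy balance}\label{s:uniqueness}

\subsection{A weak-strong stability estimate}

\begin{proposition}\label{prop:stab}
Let $(\rho,u)$ be a Lions solution on $[0,T)$ with data $(\rho_0,u_0)$, that is regular on $(0,T)$ and satisfies \eqref{eq:bounds}. Let $(\wt\rho,\wt u)$ be any Lions solution with data $(\rho_0,\wt u_0)$. Then \eqref{eq:stab} holds, with $K'$ depending only on $K,\eps,T,\rho_*,\rho^*$. If $\wt u_0=u_0$, then $(\wt\rho,\wt u)=(\rho,u)$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $K$, $\eps$ and $T$. Set
$$w:=\wt u-u,\qquad\delta\!\rho:=\wt\rho-\rho\andf Y(t):=\|w\|_{L_\infty(0,t;L_2)}.$$
The difference of the densities satisfies
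$$\pa_t\delta\!\rho+\dive(\delta\!\rho\,u)=-\dive(\wt\rho\,w),\qquad\delta\!\rho|_{t=0}=0 .$$
By \eqref{eq:bounds}, $u$ belongs to $L_1(0,T;W^1_\infty)$. So its flow $X_{s,t}$ from time $s$ to time $t$ is measure preserving and uniformly Lipschitz for $0\le s\le t<T$. Testing the equation with $(s,x)\mapsto\varphi(X_{s,t}(x))$, where $\varphi\in\cC_c^\infty(\R^3)$, we get
\begin{equation}\label{eq:drho}
\Bigl|\int_{\R^3}\delta\!\rho(t)\,\varphi\,dx\Bigr|=\Bigl|\int_0^t\!\!\int_{\R^3}\wt\rho\,w\cdot\nabla(\varphi\circ X_{s,t})\,dx\,ds\Bigr|\le C\,t\,Y(t)\|\nabla\varphi\|_{L_2}.
\end{equation}
As $\delta\!\rho$ is bounded, this extends to $\varphi\in L_1\cap H^1$. For almost every $t$, we may thus take $\varphi=\dot u(t)\cdot w(t)$. Using \eqref{eq:bounds}, we find that
$$F(t):=\int_{\R^3}\bigl(\delta\!\rho\,\dot u\cdot w+\wt\rho\,(w\cdot\nabla u)\cdot w\bigr)\,dx$$
satisfies
\begin{equation}\label{eq:F}
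|F|\le C\bigl(t^{\eps-1}Y^2+t^{\eps-\frac12}Y\|\nabla w\|_{L_2}\bigr)\le\frac12\|\nabla w\|_{L_2}^2+Ct^{\eps-1}Y^2 .
\end{equation}
In particular, $F$ is integrable on $(0,T)$.

Next, every Lions solution attains its initial velocity strongly in $L_2$, as $t$ goes to $0$ outside a null set. Indeed,
$$\int_{\R^3}\rho|u-u_0|^2\,dx=\int_{\R^3}\rho|u|^2\,dx-2\int_{\R^3}\rho u\cdot u_0\,dx+\int_{\R^3}\rho|u_0|^2\,dx .$$
The first integral on the right is at most $\int\rho_0|u_0|^2dx$, by the energy inequality. The other two tend to this value, by \eqref{eq:mom} and \eqref{eq:mass}.

On compact subintervals of $(0,T)$, the field $u$ is Lipschitz in time with values in $H^1$, and bounded with values in $W^1_\infty$. By density, $u$ and $|u|^2/2$ are thus admissible test functions for the equations satisfied by $(\wt\rho,\wt u)$. Hence, for almost all $0<s<t<T$,
\begin{align*}
\Bigl[\int_{\R^3}\wt\rho\,\wt u\cdot u\,dx\Bigr]_s^t&=\int_s^t\!\!\int_{\R^3}\bigl(\wt\rho\,\wt u\cdot(\dot u+w\cdot\nabla u)-\nabla\wt u:\nabla u\bigr)\,dx\,d\tau,\\
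\Bigl[\frac12\int_{\R^3}\wt\rho\,|u|^2\,dx\Bigr]_s^t&=\int_s^t\!\!\int_{\R^3}\wt\rho\,u\cdot(\dot u+w\cdot\nabla u)\,dx\,d\tau .
\end{align*}
Subtract the first identity from the second one. By \eqref{eq:strong}, we have $\int\rho\dot u\cdot w\,dx=-\int\nabla u:\nabla w\,dx$, and thus
$$\Bigl[\int_{\R^3}\wt\rho\,\Bigl(\frac12|u|^2-\wt u\cdot u\Bigr)dx\Bigr]_s^t=\int_s^t\bigl(\|\nabla\wt u\|_{L_2}^2-\|\nabla w\|_{L_2}^2-F\bigr)\,d\tau .$$
We let $s$ go to $0$, add the energy inequality for $(\wt\rho,\wt u)$, and use \eqref{eq:F}. For almost every $t$, this gives
$$\rho_*\|w(t)\|_{L_2}^2+\int_0^t\|\nabla w\|_{L_2}^2\,d\tau\le\rho^*\|\wt u_0-u_0\|_{L_2}^2+C\int_0^t\tau^{\eps-1}Y(\tau)^2\,d\tau .$$
Gronwall's lemma yields \eqref{eq:stab}. If $\wt u_0=u_0$, then $w=0$, and $\delta\!\rho=0$ by \eqref{eq:drho}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:veryweak}}

As $T$ is finite, we may lower $q$ and assume that $2/q+3/p=1$. We use the space $\cH$ and the linear system \eqref{eq:linear} of Proposition \ref{prop:linear}, with our solution $(\rho,u)$ as coefficients.

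The operator $D$ is bounded from $\cH$ to $L_2((0,T)\times\R^3)$. Hence \eqref{eq:mass} and an approximation by smooth compactly supported functions give, for all $v,\phi\in\cH$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:leibniz}
\Bigl[\int_{\R^3}\rho\,v\cdot\phi\,dx\Bigr]_s^t=\int_s^t\!\!\int_{\R^3}\rho\,(Dv\cdot\phi+v\cdot D\phi)\,dx\,d\tau .
\end{equation}
Let $v\in\cH$ solve \eqref{eq:linear} with $g=0$ and data $v_0\in H^1$. Taking $\phi=v$ in \eqref{eq:leibniz}, we see that $v$ satisfies \eqref{eq:energy}. For any $\phi\in\cH$ with $\phi(T)=0$, we also get
\begin{equation}\label{eq:dual}
\int_0^T\!\!\!\int_{\R^3}v\cdot(\rho D\phi+\Delta\phi)\,dx\,dt=-\int_{\R^3}\rho_0v_0\cdot\phi(0)\,dx .
\end{equation}
Now let $v_0$ tend to $u_0$ in $L_2$. By linearity and the energy balance, the solutions converge in $\cC([0,T];L_2)\cap L_2(0,T;H^1)$. Their limit, still denoted by $v$, satisfies \eqref{eq:energy} for all $s\le t$, and \eqref{eq:dual} with $v_0=u_0$.

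The divergence free fields of $\cC_c^\infty([0,T)\times\R^3)$ are dense in $\{\phi\in\cH:\phi(T)=0\}$. Since $u$ is square integrable, \eqref{eq:mom} shows that $u$ satisfies \eqref{eq:dual} too. Therefore $u-v$ is orthogonal to $\rho D\phi+\Delta\phi$ for all such $\phi$.

Finally, apply Proposition \ref{prop:linear} with the coefficients $\rho(T-t)$ and $-u(T-t)$, and reverse the time. This provides $\phi\in\cH$ such that
$$\PP(\rho D\phi+\Delta\phi)=u-v\andf\phi(T)=0 .$$
As $u-v$ is divergence free, we conclude that $u=v$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let us first reduce (a) to (b). Under (a), the strong energy inequality follows from Theorem \ref{thm:veryweak}. If $p<\infty$, then (b) holds with $\sigma=3/p$. If $p=\infty$, then $u$ belongs to $L_q(0,T;L_r)$ for all $r\ge2$, and we take $\sigma=3/r$ with $r$ large.

Assume now (b). Let $\mathcal S$ be the set of times $s\in(0,T)$ such that $u(s)\in H^1$ and $(\rho,u)$ is a Lions solution on $[s,T)$ with data $(\rho(s),u(s))$. Thanks to the strong energy inequality, $\mathcal S$ has full measure. If $s\in\mathcal S$, then Proposition \ref{prop:stab} identifies $(\rho,u)$ with the solution issued from $(\rho(s),u(s))$ that is given by Proposition \ref{prop:local}. So $(\rho,u)$ is regular on $(s,\min(T,s+T_1))$, where $T_1$ depends only on a bound for $\|\nabla u(s)\|_{L_2}$.

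Fix $s\in\mathcal S$, and let $T^*\le T$ be the largest time such that $(\rho,u)$ is regular on $(s,T^*)$. Proposition \ref{prop:apriori}, applied on that interval, shows that $\|\nabla u(t)\|_{L_2}$ remains bounded as $t$ tends to $T^*$. If $T^*<T$, then restarting from a time of $\mathcal S$ slightly smaller than $T^*$ contradicts the definition of $T^*$. Hence $T^*=T$.

Since $s$ may be taken arbitrarily small, $(\rho,u)$ is regular on $(0,T)$. Proposition \ref{prop:apriori} now gives \eqref{eq:bounds}, and Proposition \ref{prop:stab} gives \eqref{eq:stab} and uniqueness.\qed

\section{Non-uniqueness for infinite energy}\label{s:counter}

This section is devoted to Theorem \ref{thm:counter}. The idea is to find a decaying divergence free field $U$ such that $\rho_0U$ is a gradient outside a ball. A pressure may then accelerate the fluid along $U$, up to square integrable errors.

\smallbreak\noindent\emph{Step 1: the density and the field $U$.} For $\kappa_0\in(0,1)$, let $\kappa:\mathbb S^2\to[\kappa_0,1]$ be smooth and even with respect to $x_3$, with $\kappa=\kappa_0$ for $|x_3|\le1/4$ and $\kappa=1$ for $|x_3|\ge1/2$. Let $\lambda$ be the first positive eigenvalue of
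$$-\dive_{\mathbb S^2}(\kappa\nabla_{\mathbb S^2}\psi)=\lambda\kappa\psi,$$
and let $\psi$ be a corresponding eigenfunction, which is smooth. In the Rayleigh quotient, take a fixed smooth function that is odd with respect to $x_3$ and equal to $1$ for $x_3\ge1/4$. This gives $\lambda\le C\kappa_0$. Hence, for $\kappa_0$ small enough,
$$\lambda=\nu(\nu+1)\with0<\nu<\min\Bigl(\frac12,1-\frac3p\Bigr).$$

Extend $\kappa$ and $\psi$ to $\R^3\setminus\{0\}$ as homogeneous functions of degree $0$, and set
$$\Pi_0:=|x|^\nu\psi\andf U_0:=\kappa\nabla\Pi_0 .$$
The field $U_0$ is nonzero, divergence free and homogeneous of degree $\nu-1$. Consequently $\curl(U_0\times x)=(\nu+1)U_0$. Let $\zeta:\R^3\to[0,1]$ be smooth, null near the origin and equal to $1$ for $|x|\ge1$. We define
$$U:=\frac{\curl(\zeta\,U_0\times x)}{\nu+1},\qquad\rho_0:=1-\zeta+\frac\zeta\kappa,\qquad\Pi:=\zeta\Pi_0\andf F:=\rho_0U-\nabla\Pi .$$
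Then $1\le\rho_0\le1/\kappa_0$, $\dive U=0$ and $F\in\cC^\infty_c$. By homogeneity,
$$|\nabla^kU|+|\nabla^{k+1}\Pi|\le C_k(1+|x|)^{\nu-1-k}\andf|\nabla^k\rho_0|\le C_k(1+|x|)^{-k}.$$
Our choice of $\nu$ thus ensures that
\begin{equation}\label{eq:U}
U,\ \nabla\Pi\in W^k_p\cap W^k_\infty\ \hbox{ for all }k,\qquad\nabla U,\ U\cdot\nabla\rho_0\in H^\infty\andf U\notin L_2 .
\end{equation}

\smallbreak\noindent\emph{Step 2: the correction.} We look for a solution of the form
$$u=tU+v,\qquad\rho=\rho_0+\theta\andf P=\pi-\Pi,$$
with $(\theta,v)|_{t=0}=0$ and $\dive v=0$. System (INS) becomes
\begin{equation}\label{eq:correction}
\left\{\begin{aligned}
&\theta_t+u\cdot\nabla\theta=-u\cdot\nabla\rho_0,\\
&\rho v_t-\Delta v+\nabla\pi=g:=t\Delta U-F-\theta U-\rho\,u\cdot\nabla u .
\end{aligned}\right.
\end{equation}
For $T\le1$, let $\mathcal K$ be the set of divergence free fields $v$ such that $v(0)=0$ and
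$$\|v\|_{\mathcal K}:=\|v\|_{L_\infty(0,T;H^3)}+\|v\|_{L_2(0,T;H^4)}+\|v_t\|_{L_2(0,T;H^2)}\le1 .$$
This set is convex, and compact for the local uniform convergence on $[0,T]\times\R^3$. In what follows, constants are independent of $T\le1$.

Given $\bar v\in\mathcal K$, we set $u:=tU+\bar v$ and solve the first equation of \eqref{eq:correction}. This amounts to transporting $\rho_0$ by the flow of $u$, so that $1\le\rho\le1/\kappa_0$. By \eqref{eq:U}, $\nabla u$ is bounded in $H^2$ and $u\cdot\nabla\rho_0$ is bounded in $H^3$. The usual transport estimate thus gives $\|\theta\|_{L_\infty(0,T;H^3)}\le C$. As $\rho$, $u$ and $U$ are multipliers of $H^2$, it follows that $\|g\|_{L_\infty(0,T;H^2)}\le C$.

We then solve the second equation of \eqref{eq:correction} by means of Proposition \ref{prop:linear}, with no convection term. The derivatives $\pa_iv$ and $\pa_i\pa_jv$ satisfy the same equation with the source terms
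$$\pa_ig-\pa_i\rho\,v_t\andf\pa_i\pa_jg-\pa_i\rho\,\pa_jv_t-\pa_j\rho\,\pa_iv_t-\pa_i\pa_j\rho\,v_t .$$
Here $\nabla\rho$ is bounded in $L_\infty$, and $\nabla^2\rho$ is bounded in $L_\infty+L_3$. So two more applications of Proposition \ref{prop:linear}, justified by difference quotients, give
$$\|v\|_{\mathcal K}\le C\|g\|_{L_2(0,T;H^2)}\le C\sqrt T .$$
Hence $\bar v\mapsto v$ maps $\mathcal K$ to itself if $T$ is small enough.

This map is continuous. Indeed, if $\bar v^n\to\bar v$ in $\mathcal K$, then the flows, and thus the densities, converge locally uniformly. Any cluster point of $(v^n)$ therefore solves the linear problem associated with $\bar v$, whose solution is unique.

The Schauder--Tychonoff theorem now provides a solution of \eqref{eq:correction} with $v\in\mathcal K\subset\cC([0,T];H^3)$ and $\nabla\pi\in L_2(0,T;H^2)$. The regularity stated in Theorem \ref{thm:counter} follows from \eqref{eq:U} and Sobolev embeddings. Finally, for $t>0$, the field $u(t)=tU+v(t)$ is not in $L_2$, hence is not zero.\qed

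\appendix
\section{}

We gather here three standard tools. The first one is the product inequality of J.~Moser \cite{Mo}, in dimension one.

\begin{proposition}\label{prop:moser}
Let $I$ be an interval with length in $[1/2,1]$, and let $g_1,\dots,g_\ell$ be in $H^n(I)\cap L_\infty(I)$. If $k_1+\dots+k_\ell\le n$, then
$$\bigl\|g_1^{(k_1)}\cdots g_\ell^{(k_\ell)}\bigr\|_{L_2(I)}\le C_{n,\ell}\sum_{i=1}^\ell\|g_i\|_{H^n(I)}\prod_{j\not=i}\|g_j\|_{L_\infty(I)} .$$
\end{proposition}

\begin{proof}
We may assume that $k_1+\dots+k_\ell=n\ge1$. The result then follows from the H\"older and Young inequalities, combined with the Gagliardo--Nirenberg inequality \cite{Ni}
$$\|g^{(k)}\|_{L_{2n/k}(I)}\le C\|g\|_{L_\infty(I)}^{1-k/n}\|g\|_{H^n(I)}^{k/n},\qquad0\le k\le n.$$
\end{proof}

The second one is an inequality of Landau--Kolmogorov type.

\begin{proposition}\label{prop:landau}
Let $Z$ be a Banach space, $k\ge4$, and $v\in\cC^k([-1/2,0];Z)$. Denote by $a_0$ and $a_k$ the norms of $v$ and $v^{(k)}$ in $L_1(-1/2,0;Z)$. Then
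$$\max_{j\le2}\|v^{(j)}(0)\|_Z\le C_k\,a_0^{1-3/k}(a_0+a_k)^{3/k}.$$
\end{proposition}

\begin{proof}
For a scalar function $f$ on $[-1,0]$ and $j\le2$, Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give $|f^{(j)}(0)|\le C(\|f\|_{L_1}+\|f^{(k)}\|_{L_1})$. By the Hahn--Banach theorem and scaling, we get for $0<h\le1/2$,
$$\|v^{(j)}(0)\|_Z\le Ch^{-j-1}(a_0+h^ka_k)\le Ch^{-3}(a_0+h^ka_k).$$
If $v\not=0$, it suffices to take $h=\frac12\bigl(a_0/(a_0+a_k)\bigr)^{1/k}$.
\end{proof}

Finally, let $\cH$ be the space of divergence free fields in $H^1(0,T;L_2)\cap L_2(0,T;H^2)$. It is embedded in $\cC([0,T];H^1)$. Consider the linear system
\begin{equation}\label{eq:linear}
\rho(v_t+u\cdot\nabla v)-\Delta v+\nabla\pi=g,\qquad\dive v=0,\qquad v|_{t=0}=v_0 .
\end{equation}

\begin{proposition}\label{prop:linear}
Let $\rho$ be any measurable function of $(t,x)$ with $\rho_*\le\rho\le\rho^*$. Let $u\in L_q(0,T;L_p)$ with $3<p\le\infty$ and $2/q+3/p=1$. Then $v\mapsto u\cdot\nabla v$ is bounded from $\cH$ to $L_2(0,T;L_2)$. For all $g\in L_2(0,T;L_2)$ and all divergence free $v_0\in H^1$, System \eqref{eq:linear} has a unique solution $v\in\cH$, and
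\begin{equation}\label{eq:H1}
\frac d{dt}\|\nabla v\|_{L_2}^2+c\,\|(v_t,\nabla^2v)\|_{L_2}^2\le C\bigl(\|g\|_{L_2}^2+\|u\|_{L_p}^q\|\nabla v\|_{L_2}^2\bigr),
\end{equation}
where $c>0$ and $C$ depend only on $p,\rho_*,\rho^*$.
\end{proposition}

\begin{proof}
The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:conv}
\|u\cdot\nabla v\|_{L_2}\le C\|u\|_{L_p}\|\nabla v\|_{L_2}^{1-3/p}\|\nabla^2v\|_{L_2}^{3/p},
\end{equation}
which implies the first assertion. Let $v\in\cH$ solve \eqref{eq:linear}. Testing the equation with $v_t$, and using that $\Delta v=\PP(\rho v_t+\rho u\cdot\nabla v-g)$, we get
$$\frac d{dt}\|\nabla v\|_{L_2}^2+2c\,\|(v_t,\nabla^2v)\|_{L_2}^2\le C\bigl(\|g\|_{L_2}^2+\|u\cdot\nabla v\|_{L_2}^2\bigr).$$
So \eqref{eq:H1} follows from \eqref{eq:conv} and Young's inequality. By Gronwall's lemma, $\|v\|_\cH$ is bounded in terms of the data. The same bound holds, uniformly in $\vartheta\in[0,1]$, for the operators
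$$v\longmapsto\Bigl(\PP\bigl((1-\vartheta)\rho_*v_t+\vartheta\rho(v_t+u\cdot\nabla v)\bigr)-\Delta v,\ v(0)\Bigr).$$
For $\vartheta=0$ this is the heat operator, which is onto in the divergence free setting. The method of continuity completes the proof.
\end{proof}

\end{document}
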